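# A short proof that the Lehmer codes of a weak order interval form a distributive lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denoncourt proved that the Lehmer codes of the permutations below $w$ in the left weak order form a distributive lattice with the same rank-generating function as the interval. We give a short, self-contained proof by downward induction on $w$. For the longest permutation the codes fill a box. Each inductive step swaps two coordinates, translates, and imposes one inequality $x_i\le x_{i+1}$. These operations preserve sublattices of $\mathbb Z^n$.

## 1. The theorem

Write $v\in S_n$ as the word $v(1)\cdots v(n)$. Let $e=12\cdots n$, $w_0=n\cdots21$ and $s_k=(k\;\,k{+}1)$. Passing from $v$ to $s_kv$ exchanges the *values* $k$ and $k+1$. Passing from $v$ to $vs_k$ exchanges the entries in *positions* $k$ and $k+1$.

An *inversion* of $v$ is a pair of positions $i<j$ with $v(i)>v(j)$. The *length* $\ell(v)$ is the number of inversions. It equals the coordinate sum of the *Lehmer code*
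$$c(v)=(c_1(v),\dots,c_n(v)),\qquad c_i(v)=\#\{j>i: v(j)<v(i)\}.$$

A *step* is a move $v\to s_kv$ that raises the length by one, and a *path* is a sequence of zero or more steps. The *left weak order* is defined by $v\le_L w$ if there is a path from $v$ to $w$. Put
$$\Lambda_w=\{v: v\le_L w\},\qquad L_w=c(\Lambda_w).$$

A *sublattice* of $\mathbb Z^n$ is a subset closed under coordinatewise minimum $\wedge$ and maximum $\vee$. It is a distributive lattice under the coordinatewise order, since min and max distribute over each other.

**Theorem** (Denoncourt [D, Theorem 3.4]). *For every $w\in S_n$, the set $L_w$ is a sublattice of $\mathbb Z^n$, and hence a distributive lattice. The map $c:\Lambda_w\to L_w$ is an order-preserving bijection, and both $v$ and $c(v)$ have rank $\ell(v)$. In particular, $\Lambda_w$ and $L_w$ have the same rank-generating function.*

### Previous work

The only earlier proof I know is Denoncourt's. It introduces an extended Lehmer code $(c_{i,j})$ and combines four preparatory lemmas with the inversion-set criterion for the weak order. A minimal-counterexample argument then describes $L_w$ by a system of inequalities [D, Proposition 2.8]. Closure under $\wedge$ and $\vee$ is checked on this system. The rank statement uses the theorem that finite distributive lattices are graded.

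Tomie [T] quotes Denoncourt's theorem and studies the join-irreducibles of $L_w$. Bouvel, Ferrari and Tenner [BFT] study the case $w=w_0$, up to a change of convention, under the name *middle order*. Claussen and Ovenhouse [CO] identify certain subposets of the middle order with lattices of dimer covers. Schwob [S] classifies the distributive lattices lying between the weak and Bruhat orders on the whole of $S_n$.

### What is new

The contribution is the proof. It rests on one recursion, equation (3) below, which obtains $L_w$ from $L_{ws_i}$ by operations that preserve sublattices. The key observation is that the rule describing how a code changes under $v\mapsto vs_i$ is a lattice automorphism of $\mathbb Z^n$.

As a result, we only ever compare two adjacent coordinates of a code. We need no extended code, no description of $L_w$ by inequalities, no inversion-set criterion, and no structure theory of distributive lattices.

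The two ingredients of the recursion are classical. Fact (1) below is a form of the translation property of the weak order (compare [BB, Proposition 3.1.6]), and fact (2) is a standard property of codes (see [M, Chapter I]). Both are proved here, so the argument relies on no cited result.

## 2. The proof

We use three immediate consequences of the definitions.

- The code is a bijection from $S_n$ onto the box $B=\{x\in\mathbb Z^n: 0\le x_j\le n-j\text{ for all }j\}$. Indeed, $v(j)$ is the $(c_j(v)+1)$-th smallest value not among $v(1),\dots,v(j-1)$.
- A step exchanges two consecutive values, so it creates one inversion and destroys none. It therefore adds a standard unit vector to the code. In particular, $c$ is order-preserving.
- If $v\ne w_0$, some value $k$ stands to the left of $k+1$, so a step leaves $v$. Likewise, a step enters every $v\ne e$. Hence $e\le_L v\le_L w_0$ for all $v$, and $\ell$ is the rank function of each $\Lambda_w$.

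### $L_w$ is a sublattice

We use downward induction on $\ell(w)$. The set $L_{w_0}=B$ is a sublattice. If $w\ne w_0$, choose $i$ with $w(i)<w(i+1)$. Put $s=s_i$ and
$$A=\{v\in S_n: v(i)<v(i+1)\},\qquad H=\{x\in\mathbb Z^n: x_i\le x_{i+1}\},$$
$$T(x)=(x_1,\dots,x_{i-1},\;x_{i+1}+1,\;x_i,\;x_{i+2},\dots,x_n).$$
For every $v\in S_n$ we claim:
$$v\le_L w\iff v\in A\ \text{ and }\ vs\le_L ws. \tag{1}$$
$$v\in A\iff c(v)\in H,\quad\text{and in that case}\quad c(vs)=T(c(v)). \tag{2}$$

*Proof of (1).* Steps destroy no inversions. So a path ending at $w$ lies wholly inside $A$, and a path starting at $vs$, with $v\in A$, lies wholly outside $A$. Right multiplication by $s$ commutes with left multiplication, raises every length in $A$ by one, and lowers every length outside $A$ by one. It therefore takes a path of either kind to a path. This gives both implications.

*Proof of (2).* Let $v\in A$. Among the entries after position $i+1$, suppose that $a$ are smaller than $v(i)$ and $b$ are smaller than $v(i+1)$. Then $a\le b$. In coordinates $i,i+1$, the code $c(v)$ reads $(a,b)$ and the code $c(vs)$ reads $(b+1,a)$. Their other coordinates agree. Thus $c(v)\in H$ and $c(vs)=T(c(v))\notin H$. Every permutation outside $A$ has the form $vs$ with $v\in A$, so (2) follows.

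Since $c:S_n\to B$ is a bijection, (1) and (2) say that
$$\boxed{\,L_w=B\cap H\cap T^{-1}(L_{ws})\,}\tag{3}$$
The sets $B$ and $H$ are sublattices. So is $L_{ws}$, by induction, since $\ell(ws)=\ell(w)+1$. The map $T$ only permutes coordinates and adds a constant vector, so it commutes with $\wedge$ and $\vee$. Hence $L_w$ is an intersection of three sublattices, and is a sublattice.

### The ranks agree

Suppose $y=c(v)$ covers $x$ in $L_w$. The codes along a path from $e$ to $v$ form a sequence $0=z^0,\dots,z^m=y$ in $L_w$ whose increments are unit vectors. The sequence
$$x=x\vee z^0\le x\vee z^1\le\dots\le x\vee z^m=y$$
also lies in $L_w$, and each of its increments is zero or a unit vector. Since $y$ covers $x$, it takes only the values $x$ and $y$. So $y-x$ is a unit vector.

The least element of $L_w$ is $0$, so the coordinate sum is the rank function of $L_w$. Thus $c(v)$ has rank $\ell(v)$, and the theorem is proved. $\blacksquare$

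**Example.** In $S_4$ we have $3421\,s_1=4321$ and $3241\,s_2=3421$. Two applications of (3) give
$$L_{3421}=\{x\in B: x_1\le x_2\},\qquad L_{3241}=\{x\in B: x_2\le x_3,\ x_1\le x_3+1\}.$$
The second lattice consists of the codes $0000$, $1000$, $0010$, $1010$, $0110$, $2010$, $1110$ and $2110$.

## 3. Two by-products

Nothing in this section is needed for the theorem.

Denoncourt treats a general interval $[u,w]$ by replacing it with the isomorphic interval $\Lambda_{wu^{-1}}$. The conclusion also holds for the codes of the elements of $[u,w]$ themselves.

**Corollary 1.** *If $u\le_L w$, then $c([u,w])$ is a sublattice of $\mathbb Z^n$ in which $c(v)$ has rank $\ell(v)-\ell(u)$.*

*Proof.* The map $v\mapsto w_0v$ replaces each value $k$ by $n+1-k$. It reverses steps and satisfies $c(w_0v)=c(w_0)-c(v)$. Therefore
$$c([u,w])=L_w\cap\bigl(c(w_0)-L_{w_0u}\bigr).$$
The map $x\mapsto c(w_0)-x$ interchanges $\wedge$ and $\vee$, so this is an intersection of two sublattices. Its least element is $c(u)$. The rank argument of Section 2 applies with paths starting at $u$ in place of $e$. $\blacksquare$

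The inequalities of [D, Proposition 2.8], from which Denoncourt goes on to determine the join-irreducibles of $L_w$, can be recovered by iterating (3).

**Corollary 2** (Denoncourt). *A vector $x\in\mathbb Z^n$ lies in $L_w$ if and only if $0\le x\le c(w)$ and*
$$x_p\le x_q+\#\{k: p<k<q,\ w(k)<w(p)\}\tag{4}$$
*whenever $p<q$ and $w(p)<w(q)$.*

*Proof.* We may assume $x\ge0$. Then $T(x)\ge0$, and $T(x)\in B$ implies $x\in B$. So (3) says that $x\in L_w$ if and only if $x_i\le x_{i+1}$ and $T(x)\in L_{ws}$.

Regard $x_p$ as a counter carried by the entry $w(p)$. One application of this rule moves an entry past a smaller left neighbour. It tests that the moving entry's counter is at least the neighbour's, and then raises the moving entry's counter by one. If we sort $w$ into $w_0$ by such moves, then $x\in L_w$ exactly when every test succeeds and the final vector of counters lies in $B$.

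Use insertion sort: for $q=2,\dots,n$ in turn, move $w(q)$ to the left past all smaller entries that precede it. It meets these entries in increasing order. When it reaches $w(p)$, the counters of $w(p)$ and $w(q)$ are respectively
$$x_p+\#\{k<p: w(k)<w(p)\}\qquad\text{and}\qquad x_q+\#\{k<q: w(k)<w(p)\}.$$
So the tests are exactly the inequalities (4).

Each entry $w(p)$ finishes with counter $x_p+\#\{k<p:w(k)<w(p)\}$. Its final position is $n+1-w(p)$, where $B$ imposes the upper bound $w(p)-1$. This bound is equivalent to $x_p\le c_p(w)$. $\blacksquare$
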